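# The compressible primitive equations with gravity: strong solutions with vacuum for every adiabatic exponent, and gradient blow-up for γ ≠ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Titi proved local well-posedness of the viscous compressible primitive equations with gravity for $\gamma=2$ without vacuum, and with vacuum in the absence of gravity. We prove local well-posedness with gravity and vacuum together, for every $\gamma>1$. We also show that $\gamma=2$ is exceptional. For every other $\gamma>1$, the $H^2$ existence theorem of Liu and Titi is false. Moreover, there are smooth data, uniformly close to a positive equilibrium, for which the density gradient blows up in finite time.

## 1. Introduction and results

Let $\Omega=\mathbb T^2\times(0,1)$, with coordinates $(x,z)$. The operators $\nabla$ and $\operatorname{div}$ are horizontal, $D=(\nabla,\partial_z)$, and $\Delta$ is the full Laplacian. Fix $\gamma>1$, $g>0$, $\mu>0$ and $\nu:=2\mu+\lambda>0$, and put $L=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$. We study
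$$
\begin{cases}
\rho_t+\operatorname{div}(\rho v)+(\rho w)_z=0,\\
\rho(v_t+v\cdot\nabla v+wv_z)+\nabla\rho^\gamma=Lv,\\
(\rho^\gamma)_z=-g\rho,\\
\rho w=0,\quad v_z=0\quad\text{at }z=0,1 .
\end{cases}\tag{1.1}
$$
The substitution $z\mapsto1-z$ gives the sign convention of [LT].

### Previous results

- Liu and Titi [LT] proved local well-posedness of (1.1) for $\gamma=2$, $H^2$ data and positive density. For $g=0$ they allowed vacuum and all $\gamma>1$, assuming $\sqrt{\rho_0}\in H^2$. They observe that this assumption excludes vacuum when $g>0$.
- Hieber, Iida, Roy and Zöchling [HIRZ] treated positive $W^{1,q}$ densities with gravity for $\gamma\in\{1,2\}$, with a no-slip lid. A remark in the arXiv version asserts the same for all $\gamma\ge1$, without a detailed proof.
- Mu [Mu] studied the low Mach number limit of local strong solutions with gravity for all $\gamma>1$.
- For the related free-boundary problem, Liu, Titi and Xin [LTX] proved stability of the equilibrium with a modified viscosity. Zöchling [Z] constructed local solutions with the full viscosity for $\gamma=2$. He assumes $C^\infty$ data, positive height and compatibility conditions of all orders.
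- Without gravity, global weak solutions exist for $\gamma>2$ [HM], and the two-dimensional isothermal system is globally well-posed for large data [2D]. The incompressible primitive equations are globally well-posed in three dimensions [CT].

To my knowledge, neither strong solutions of (1.1) with vacuum nor singularity formation for (1.1) has been obtained before.

### New results

Put
$$\alpha=\frac1{\gamma-1},\qquad R(s)=\Big(\frac{\gamma-1}{\gamma}\,g\,s_+\Big)^{\alpha}.$$
The continuous nonnegative solutions of the hydrostatic equation are exactly
$$\rho=R(\eta-z),\qquad \eta=\eta(t,x)\ge0 .$$
We call $\eta$ the *height*. A column has no vacuum if $\eta>1$. It has a physical vacuum interface at $z=\eta$ if $0<\eta\le1$, and it is empty if $\eta=0$.

Call a compact interval $I\subset[0,\infty)$ *admissible* if $\gamma<2$ or $1\notin I$. A *strong solution* on $[0,T]$ is an almost everywhere solution of (1.1) with positive total mass, whose height takes values in an admissible interval, and such that
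$$\eta\in L^\infty_tW^{1,\infty},\quad \eta_t\in L^\infty_tL^2,\quad v\in L^\infty_tH^2\cap L^2_tW^{2,5},\quad v_t\in L^2_tH^1 .$$

Fix $0<\beta<\min\{\frac1{10},\frac1{3\gamma}\}$, with $\beta<\alpha-1$ if $\gamma<2$. Since $\beta$ may be arbitrarily small, the first theorem covers heights in $C^{1,\sigma}$ for any $\sigma>0$, and in $H^s$ for any $s>2$.

**Theorem 1 (gravity and vacuum).** *Let $\gamma>1$ and $0\le\eta_0\in C^{1,\beta}(\mathbb T^2)$, with $\eta_0\not\equiv0$. If $\gamma\ge2$, assume that $\eta_0$ does not take the value $1$. Let $\rho_0=R(\eta_0-z)$, and let $v_0\in H^2(\Omega)$ satisfy*
$$\partial_zv_0|_{z=0,1}=0,\qquad Lv_0=\sqrt{\rho_0}\,k_0\ \text{ for some }k_0\in L^2. \tag{1.2}$$
*Then (1.1) has a unique strong solution on some interval $[0,T]$, $T>0$. It satisfies $\eta\in L^\infty_tC^{1,\beta}$ and $\sqrt\rho\,v_t\in L^\infty_tL^2$.*

*Two strong solutions with heights in a common admissible interval satisfy*
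$$\sup_{[0,T]}\mathcal D+\int_0^T\|v_1-v_2\|_{H^1}^2\,dt\le C\mathcal D(0),\qquad \mathcal D=\|\eta_1-\eta_2\|_{L^2}^2+\|\sqrt{\rho_1}(v_1-v_2)\|_{L^2}^2, \tag{1.3}$$
*where $C$ depends on the parameters, $T$, that interval, and the norms and masses of the solutions.*

The second condition in (1.2) is equivalent to the compatibility condition of [LT, CCK], by (2.10) below. It is automatic when $\min\rho_0>0$. For $1<\gamma<2$ there is no restriction on the vacuum set.

For the next two theorems, fix
$$\gamma\ne2,\qquad h_*>1,\qquad v_0=\big(A(1+\cos\pi z),\,0\big)\quad\text{with }A(\gamma-2)>0. \tag{1.4}$$
The amplitude $|A|$ may be arbitrarily small. The state $\eta=h_*$, $v=0$ is an equilibrium with positive density.

**Theorem 2 (non-existence).** *Assume (1.4), and let either*

*(a) $\mathcal X=H^2$, $\mathcal Y=H^3$, or*

*(b) $\mathcal X=W^{1,q}$, $\mathcal Y=W^{2,q}$, with $4<q<\infty$.*

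*There are heights $\eta_0$ with $\|\eta_0-h_*\|_{\mathcal X}$ arbitrarily small such that, for every $T>0$, (1.1) has no solution with data $(R(\eta_0-z),v_0)$ and*
$$\rho,v\in C([0,T]\times\overline\Omega),\qquad \rho\in L^\infty(0,T;\mathcal X),\qquad v\in L^2(0,T;\mathcal Y).$$

By (a), Theorem 1 of [LT] holds for an exponent $\gamma>1$ if and only if $\gamma=2$. The proof uses no boundary condition on $v$, and $v_0$ vanishes at $z=1$. Hence (b) also shows that the extension asserted in the remark in [HIRZ] fails for $\gamma\notin\{1,2\}$ and $q>4$. The theorems proved there are unaffected.

**Theorem 3 (blow-up).** *Assume (1.4). There are $\delta,N_0,C>0$ with the following property. Let $\eta_0=\eta_0(x_1)$ be smooth, with*
$$|\eta_0-h_*|\le\delta,\qquad \max\eta_0'\le1,\qquad \min\eta_0'=-N\le-N_0 .$$
*Then the solution of Theorem 1 has maximal existence time $T^*\le C/N$. On $[0,T^*)$,*
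$$1<h_*-2\delta\le\eta\le h_*+2\delta,\qquad |v-v_0|\le CN^{-1/24},\qquad \partial_1\eta\le C .$$
*For $t$ near $T^*$,*
$$\frac1{C(T^*-t)}\le-\min_x\partial_1\eta(t,x)\le\frac C{T^*-t}.$$

By concentrating the steep part of $\eta_0$ on a short interval, one can make $\eta_0-h_*$ arbitrarily small in $W^{1,q}$ for any given $q<\infty$. These solutions are planar, so the two-dimensional system with gravity blows up as well.

**Scope.** As in [LT], we solve (1.1) in the whole slab, so $Lv=0$ in the vacuum. This differs from the traction-free problem of [Z]. For $\gamma\ge2$ we do not treat an interface that touches the lid.

**Method.** The height solves a scalar transport equation whose speed depends on the height itself. Without vacuum, this dependence disappears exactly when $\gamma=2$. This observation underlies Theorems 2 and 3. For Theorem 1, the main task is to bound the source of that equation in $C^{1,\beta}$ without a lower bound on $\rho$.

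We borrow the time–space norms of Chemin and Lerner [CL], Lax's Riccati argument [La], and De Giorgi–Stampacchia truncation [S]. The corrected slope in Section 6 is analogous to the effective velocity of Bresch and Desjardins [BD] and to the modified height in [Z].

## 2. Reduction and basic estimates

We write $\|\cdot\|_q$ for the spatial $L^q$ norm and $\|\cdot\|=\|\cdot\|_2$. We set $\phi^*=\sup_z|\phi|$ and $\overline\phi=\int_0^1\phi\,dz$. The modulus of continuity of $\phi$ is $\operatorname{osc}(\phi;r)$.

The form $\mathfrak a(\phi,\psi)=\int\mu D\phi:D\psi+(\mu+\lambda)\operatorname{div}\phi\operatorname{div}\psi$ satisfies $\mathfrak a(\phi,\phi)\ge\min(\mu,\nu)\|D\phi\|^2$. Under the Neumann condition, even reflection and the Mikhlin theorem give $\|\phi\|_{W^{2,q}}\lesssim\|L\phi\|_q+\|\phi\|$ for $2\le q<\infty$. If $\rho\ge0$ is bounded and has positive mass, Poincaré's inequality gives
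$$\|\phi\|_{H^1}^2\lesssim\mathfrak a(\phi,\phi)+\|\sqrt\rho\,\phi\|^2. \tag{2.1}$$
Since $(\phi^*)^4\lesssim\int_0^1(|\phi|^4+|\phi|^3|\phi_z|)\,dz$ and $\overline{|\phi|}\in H^1(\mathbb T^2)$, we also have
$$\|\phi^*\|_4+\big\|\overline{|\phi|}\big\|_q\lesssim\|\phi\|_{H^1}\qquad(q<\infty). \tag{2.2}$$

Fix an admissible interval $I$. For $h\in I$ and $z\in(0,1)$,
$$R(h-1)+\int_z^1R'(h-z')\,dz'=R(h-z)\lesssim\min\{1,R'(h-z)\},\qquad R'(h-1)\lesssim R'(h-z). \tag{2.3}$$

**Lemma 4.** *Let $\rho=R(\eta-z)$, where $\eta$ takes values in $I$, and put $\mathcal N(\phi)=\|\sqrt\rho\,\phi\|^\beta\|\phi\|_{H^1}^{1-\beta}$. Then*
$$\|\rho\phi\|_4+\big\|\overline{R'(\eta-z)|\phi|}\big\|_3\lesssim\mathcal N(\phi).$$
*Consequently,*
$$\int|\rho_t||\psi||\phi|\lesssim\|\eta_t\|_6\|\psi\|_{H^1}\mathcal N(\phi).\tag{2.4}$$

*Proof.* Since $\|\sqrt\rho\phi\|\lesssim\|\phi\|_{H^1}$, it suffices to prove each bound with a larger exponent in place of $\beta$. Interpolation between $L^2$ and $L^6$ bounds $\|\rho\phi\|_4$ with exponent $1/4$.

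Let $M=\overline{R'(\eta-z)|\phi|}$. Split the integral at $\eta-z=\varepsilon$ and use $R'(s)=\alpha R(s)/s$. This gives
$$\|M\|\lesssim\varepsilon^\alpha\|\phi^*\|+\varepsilon^{-1}\|\sqrt\rho\phi\|.$$
Optimizing in $\varepsilon$ bounds $\|M\|$ with exponent $\alpha/(\alpha+1)=1/\gamma$. Interpolating with $\|M\|_4\lesssim\|\phi^*\|_4$ bounds $\|M\|_3$ with exponent $1/(3\gamma)$. Finally, $\rho_t=R'(\eta-z)\eta_t$, so (2.4) follows from Hölder's inequality and (2.2). ∎

Let $n(h)=R(h)-R(h-1)$, and define the probability averages
$$\langle\phi\rangle_h=\frac1{n(h)}\int_0^1R'(h-z)\phi(z)\,dz,\qquad\langle\phi\rangle_0=\phi(0).$$

**Lemma 5.** *As a function of $h\in I$, the average satisfies $\|\langle\phi\rangle\|_{X}\lesssim\|\phi\|_{X}$ for $X=C^0,C^1,C^{1,\beta}$. Also,*
$$\operatorname{osc}(\langle\phi\rangle;r)\lesssim\operatorname{osc}(\phi;r)+r^\beta\|\phi\|_\infty .$$

*Proof.* For $h\le1$ we have $\langle\phi\rangle_h=\alpha\int_0^1(1-s)^{\alpha-1}\phi(hs)\,ds$, and the claims follow there. If $I\subset(1,\infty)$, the kernel is smooth.

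In the remaining case $\alpha>1+\beta$. Then $R''\in L^1_{loc}$ and $\|R''(\cdot+r)-R''\|_{L^1_{loc}}\lesssim r^\beta$. Hence $\|\langle\phi\rangle\|_{C^{1,\beta}(I\cap[1/2,\infty))}\lesssim\|\phi\|_\infty$. Combine this with the case $h\le1$. ∎

Given $v$, let $V=\int_0^zv\,dz'$, and define functions of $(t,x,h)$ by
$$U=\langle v\rangle_h,\qquad S=\frac{\overline{R(h-z)\operatorname{div}v}}{n(h)}=\langle\operatorname{div}V\rangle_h+\frac{R(h-1)}{n(h)}\operatorname{div}V|_{z=1}. \tag{2.5}$$
The last identity is an integration by parts. The factor $R(h-1)/n(h)$ vanishes for $h\le1$ and lies in $C^{1,\beta}(I)$. Note that $S=0$ at $h=0$. By Lemma 5,
$$|U|\le v^*,\qquad |S|\lesssim\overline{|\nabla v|},\qquad |U_h|+|S_h|\lesssim v^*+(Dv)^*.$$

Integrate the continuity equation from $z$ to $1$. Together with its two boundary conditions, it is equivalent to
$$\eta_t+U(t,x,\eta)\cdot\nabla\eta+S(t,x,\eta)=0,\qquad \rho w=(Z\cdot\nabla\eta+Z_0)|_{h=\eta}. \tag{2.6}$$
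(On $\{\eta=0\}$ every term vanishes almost everywhere.) Here
$$
\begin{aligned}
Z&=\int_z^1R'(h-z')(v-U)\,dz'\\
&=R(h-z)(v-U)-R(h-1)(v|_{z=1}-U)+\int_z^1R(h-z')v_z\,dz',\\
Z_0&=\int_z^1R(h-z')\operatorname{div}v\,dz'-\big(R(h-z)-R(h-1)\big)S .
\end{aligned}\tag{2.7}
$$
Both are linear in $v$. By (2.3),
$$|Z|\lesssim R(h-z)v^*,\qquad|Z_0|\lesssim R(h-z)\overline{|\nabla v|},\qquad|\partial_hZ|+|\partial_hZ_0|\lesssim R'(h-z)\big(v^*+(Dv)^*\big).$$
In particular the flux in (2.6) vanishes in the vacuum, where we set $w=0$.

Since $\nabla\rho^\gamma=g\rho\nabla\eta$, the momentum equation becomes
$$\rho v_t-Lv=F:=\Big(B_0+\sum_{j=1}^2B_j\partial_j\eta\Big)\Big|_{h=\eta}, \tag{2.8}$$
where
$$B_0=-R(h-z)\,v\cdot\nabla v-Z_0v_z,\qquad B_j=-Z_jv_z-gR(h-z)e_j\quad(j=1,2).$$

For the rest of this section, constants may depend on $\|v\|_\infty$ and $\|\nabla\eta\|_\infty$. Put
$$E=1+(Dv)^*,\qquad J(y)=y^*+|Dy|+\overline{|Dy|}.$$
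By (2.2), $\|E\|_4\lesssim1+\|v\|_{H^2}$ and $\|J(y)\|\lesssim\|y\|_{H^1}$. At fixed $h$, for $i=0,1,2$ and $j=1,2$, the bounds on $Z$ and $Z_0$ give
$$
\begin{gathered}
|\partial_hB_i|\lesssim R'(h-z)E^2,\qquad|\partial_tB_i|\lesssim R(h-z)E\,J(v_t),\\
|B_i[v_1]-B_i[v_2]|\lesssim R(h-z)(E_1+E_2)J(v_1-v_2),\\
|B_j|\lesssim R(h-z)(1+|v_z|),\qquad|\nabla B_j|\lesssim E^2+|D^2v| .
\end{gathered}\tag{2.9}
$$
Moreover,
$$F=\rho f,\qquad|f|\lesssim1+\big(1+\overline{|Dv|}\big)|Dv|,\qquad\|\eta_t\|_6\lesssim1+\|v\|_{H^2}. \tag{2.10}$$

After integration in $z$ against a bounded function, each $B_i$ is $C^1$ in $h$, even when $R'$ is unbounded. This justifies the uses of the chain rule below. Define a vector field on $\mathbb T^2$ by $b[\phi]=\big(\overline{B_j|_{h=\eta}\cdot\phi}\big)_{j=1,2}$. Then (2.9) gives
$$|b[\phi]|\lesssim\overline{\rho(1+|v_z|)|\phi|},\qquad|\nabla b[\phi]|\lesssim E^2\phi^*+\overline{|D^2v||\phi|}+E\,\overline{|\nabla\phi|}. \tag{2.11}$$

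## 3. Stability and uniqueness

Given two strong solutions, put $\theta=\eta_1-\eta_2$, $y=v_1-v_2$, and
$$\ell=1+\|v_1\|_{W^{2,5}}+\|v_2\|_{W^{2,5}}+\|\partial_tv_2\|_{H^1}\in L^2(0,T).$$
Note that $\|E_i\|_\infty\lesssim\ell$. By (2.6),
$$|\theta_t+U_1(t,x,\eta_1)\cdot\nabla\theta|\lesssim\ell|\theta|+y^*+\overline{|\nabla y|}.$$
The transporting field has Lipschitz norm $\lesssim\ell$, so
$$\tfrac d{dt}\|\theta\|^2\lesssim\ell\|\theta\|^2+\|\theta\|\|y\|_{H^1}. \tag{3.1}$$

Next, test $\rho_1y_t-Ly=F_1-F_2-(\rho_1-\rho_2)\partial_tv_2$ with $y$. Let $\mathcal N$ and $b$ refer to the first solution. There are five terms to estimate.

1. The term $\int\partial_t\rho_1|y|^2$ is $O(\|y\|_{H^1}\mathcal N(y))$, by (2.4).
2. Since $\overline{|\rho_1-\rho_2|}\lesssim|\theta|$, the term with $\partial_tv_2$ is at most $C\|\theta\|\|(\partial_tv_2)^*\|_4\|y^*\|_4\lesssim\ell\|\theta\|\|y\|_{H^1}$.
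3. Changing $\nabla\eta_1$ to $\nabla\eta_2$ in $F_1$ costs $-\int\theta\operatorname{div}b[y]$. This is $O(\ell\|\theta\|\|y\|_{H^1})$, by (2.11).
4. Then changing $v_1$ to $v_2$ costs at most $C\|E_1+E_2\|_4\|J(y)\|\|\rho_1y\|_4\lesssim\|y\|_{H^1}\mathcal N(y)$.
5. Finally, changing $h=\eta_1$ to $h=\eta_2$ costs at most $C\int E_2^2|\theta|y^*\lesssim\ell\|\theta\|\|y\|_{H^1}$.

Together with (2.1), (3.1) and Young's inequality, these give $\mathcal D'+c\|y\|_{H^1}^2\lesssim\ell^2\mathcal D$. This proves (1.3).

Two solutions with the same data have intersecting admissible intervals. The union of these intervals is admissible, so uniqueness follows.

## 4. Existence

Choose an admissible interval $I$ containing the range of $\eta_0$, with this range at distance at least $d>0$ from the nonzero endpoints of $I$. We write $C_0$ for constants that depend only on the parameters, $I$, $d$, a lower bound on the mass, and upper bounds on $\|\eta_0\|_{C^{1,\beta}}$, $\|v_0\|_{H^2}$ and $\|k_0\|$. The existence time will depend only on these quantities.

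For functions of $t$ and a spatial variable, define
$$[\![\phi]\!]=\|\phi\|_{L^{3/2}_tL^\infty}+\sup_{0<r\le1}r^{-\beta}\|\operatorname{osc}(\phi(t);r)\|_{L^{3/2}(0,T)} .$$
This norm is slightly weaker than that of $L^{3/2}_tC^\beta$. The difference lets the argument close with no loss in $\beta$.

Let $\mathcal K$ be the set of all $v$ with $v(0)=v_0$, $v_z|_{z=0,1}=0$, and
$$\|v\|_{L^\infty_tH^2}+\|v\|_{L^2_tW^{2,5}}+\|v_t\|_{L^2_tH^1}\le K_1,\qquad[\![\nabla\operatorname{div}V]\!]\le K_2 .$$
We choose $K_1\ge1$ first, then $K_2$, and then $T\le1$. Constants $C_1$ may depend on $C_0$ and $K_1$, but not on $K_2$.

The set $\mathcal K$ is convex. It is compact in $C([0,T];H^1)$, by Arzelà–Ascoli and lower semicontinuity of the norms. For $K_1,K_2\ge C_0$ it contains the Neumann heat flow of $v_0$. Indeed, that flow lies in $L^2_tH^3$ and satisfies $\|\nabla\operatorname{div}V\|_{C^\beta}\lesssim\|v\|_{H^{13/4}}\lesssim t^{-5/8}$.

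For $v\in\mathcal K$ we have $\|v(t)-v_0\|_{H^1}\le K_1\sqrt T$ and
$$\|v\|_{C^{1,1/10}}\lesssim\|v\|_{W^{2,10/3}}\lesssim\|v\|_{H^2}^{1/3}\|v\|_{W^{2,5}}^{2/3}.$$
Hence, for small $T$,
$$\|v\|_{L^\infty_tH^{7/4}}\le C_0,\qquad\|v\|_{L^3_tC^{1,1/10}}\le C_1. \tag{4.1}$$
In particular $\|v\|_\infty+\|Dv\|_4\le C_0$.

### Step 1. The height

Let $v\in\mathcal K$. By (2.5), Lemma 5 and (4.1), the functions $U$, $S$ and their first derivatives in $(x,h)$ have $[\![\cdot]\!]$-norm at most $C(K_1,K_2)$ on $\mathbb T^2\times I$. Only $\nabla S$ requires $K_2$.

Solve
$$\dot X=U(t,X,h),\qquad\dot h=-S(t,X,h),\qquad(X,h)(0)=(a,\eta_0(a)).$$
For small $T$, $h$ stays in $I$, because it moves by at most $CT^{1/3}$ and $S|_{h=0}=0$. Write $\Gamma(t,a)=(X,h)$ and $\mathbf M=\nabla_{x,h}(U,-S)$. Gronwall's inequality, applied to $\partial_t\nabla_a\Gamma=\mathbf M(t,\Gamma)\nabla_a\Gamma$, bounds $\nabla_a\Gamma$. Therefore
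$$\int_0^T|\mathbf M(t,\Gamma(t,a))-\mathbf M(t,\Gamma(t,a'))|\,dt\le\int_0^T\operatorname{osc}(\mathbf M(t);C|a-a'|)\,dt\le CT^{1/3}|a-a'|^\beta .$$
A second application gives $\|\Gamma(t)-\Gamma(0)\|_{C^{1,\beta}}\le C(K_1,K_2)T^{1/3}$.

Thus $X(t,\cdot)$ is a diffeomorphism for small $T$. The function $\eta=h\circ X^{-1}$ solves the first equation of (2.6), and
$$\sup_t\|\eta\|_{C^{1,\beta}}\le C_0 .$$
It is the only solution that is Lipschitz in $x$, by (3.1) with $y=0$. The density $\rho=R(\eta-z)$ has constant mass, so (2.1) holds with constant $C_0$.

### Step 2. The forcing

Define $F=\rho f$ from $(\eta,v)$ by the right side of (2.8). By (2.10), (2.2) and (4.1),
$$\sup_t\|f\|\le C_0,\qquad\sup_t\|f\|_5\le C_1,\qquad\|F\|_{L^{3/2}_tC^\beta}\le C_1. \tag{4.2}$$
The last bound uses $\|F\|_{C^\beta}\le C_0(1+\|v\|_{C^{1,\beta}}^2)$, which follows from (2.7), Lemma 5 and $R\in C^\beta_{loc}$.

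We claim that, for smooth time-independent $\phi$,
$$\Big|\frac d{dt}\int F\cdot\phi\Big|\le C_1(1+\|v_t\|_{H^1})\,\mathcal N(\phi). \tag{4.3}$$
With summation over $j=1,2$, the derivative equals
$$\int(\partial_tB_0+\partial_tB_j\,\partial_j\eta)\cdot\phi+\int\eta_t(\partial_hB_0+\partial_hB_j\,\partial_j\eta)\cdot\phi-\int_{\mathbb T^2}\eta_t\operatorname{div}b[\phi].$$
The integration by parts in the last term is justified by density, since $\eta\in W^{1,4}$ and $b[\phi]\in W^{1,4/3}$ on $(0,T)\times\mathbb T^2$.

By (2.9), the first two terms are bounded by a constant times
$$\|E\|_4\|J(v_t)\|\|\rho\phi\|_4+\|\eta_t\|_6\|E\|_4^2\big\|\overline{R'(\eta-z)|\phi|}\big\|_3 ,$$
and Lemma 4 applies. For the third term, (2.11) gives
$$\|b\|_1\le C_1\|\sqrt\rho\phi\|,\qquad\|b\|_2\le C_1\|\rho\phi\|_4,\qquad\|\nabla b\|_{4/3}\le C_1\|\phi\|_{H^1}.$$
Write $-\eta_t=\psi+S(t,x,\eta)$, where $\psi=U(t,x,\eta)\cdot\nabla\eta$. The gradient of $S(t,x,\eta)$ is $O(\overline{|D^2v|}+E)$, so it is bounded in $L^2$. After integration by parts, this summand contributes at most $C_1\mathcal N(\phi)$.

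Since $H^2(\Omega)\subset C^{1/2}$, we have $\|\psi\|_{C^\beta}\le C_1$. Mollifying $\psi$ at scale $\varepsilon$ gives
$$\Big|\int\psi\operatorname{div}b\Big|\le C_1\big(\varepsilon^\beta\|\nabla b\|_1+\varepsilon^{\beta-1}\|b\|_1\big).$$
Optimizing in $\varepsilon$ proves (4.3).

### Step 3. The new velocity

We solve $\rho\hat v_t-L\hat v=F$, with the Neumann condition and $\hat v(0)=v_0$.

Let $X_m$ be spanned by the first $m$ Neumann eigenfunctions of $L$, and let $\Pi$ be the orthogonal projection onto $X_m$. These eigenfunctions are trigonometric polynomials, and $\rho(t)>0$ on an open set. The mass matrix of the Galerkin system
$$\Pi(\rho\,\partial_tv_m)-Lv_m=\Pi F,\qquad v_m(0)=\Pi v_0,$$
is therefore invertible. It is also Lipschitz in $t$. By (4.3), $u=\partial_tv_m$ lies in $H^1(0,T;X_m)$ and solves
$$\Pi(\rho u_t)-Lu=\Pi G, \tag{4.4}$$
with $G=F_t-\rho_tu$.

Test the Galerkin system at $t=0$ with $u(0)$. By (1.2) and (4.2), this gives $\|\sqrt{\rho_0}u(0)\|\le C_0$. Now test (4.4) with $u$, and use (2.1), (2.4), (4.3) and Young's inequality:
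$$\tfrac d{dt}\|\sqrt\rho u\|^2+C_0^{-1}\|u\|_{H^1}^2\le K_1^{-2}(1+\|v_t\|_{H^1}^2)+C_1\|\sqrt\rho u\|^2 .$$
If $C_1T\le1$, it follows that
$$\|\sqrt\rho u\|_{L^\infty_tL^2}+\|u\|_{L^2_tH^1}\le C_0. \tag{4.5}$$

We next gain $\beta$ derivatives. For $0<\varepsilon\le1$ we have $\mathcal N(\phi)\le\varepsilon^\beta\|\phi\|_{H^1}+\varepsilon^{\beta-1}\|\sqrt\rho\phi\|$. So, for $\phi\in L^2(0,T;X_m)$,
$$\Big|\int_0^T\langle G,\phi\rangle\,dt\Big|\le C_1\big(\varepsilon^\beta\|\phi\|_{L^2_tH^1}+\varepsilon^{\beta-1}\|\sqrt\rho\phi\|_{L^2_tL^2}\big).$$
By Hahn–Banach, $\Pi G=\Pi(G_1+\sqrt\rho\,G_2)$, with
$$\|G_1\|_{L^2_t(H^1)'}\le C_1\varepsilon^\beta,\qquad\|G_2\|_{L^2_tL^2}\le C_1\varepsilon^{\beta-1}.$$

Split $u=u^0+u^1+u^2$ into solutions of (4.4). Here $u^0$ has initial value $u(0)$ and no forcing. The functions $u^1,u^2$ have zero initial value and forcings $G_1$ and $\sqrt\rho G_2$, respectively. Test each equation with its solution, using (2.4). Also test the first with $t\,u^0_t$ and the third with $u^2_t$, and bound $Lu^0$ and $Lu^2$ from the equations. We obtain
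$$\|u^0\|_{L^2_tH^1}+\|\sqrt t\,u^0\|_{L^2_tH^2}\le C_1,\qquad\|u^1\|_{L^2_tH^1}\le C_1\varepsilon^\beta,\qquad\|u^2\|_{L^2_tH^2}\le C_1\varepsilon^{\beta-1}.$$
Since $t^{-\beta/2}\in L^6(0,1)$, interpolation gives $\|u^0\|_{L^{3/2}_tH^{1+\beta}}\le C_1$.

Let $P_j$, $j\ge0$, be the horizontal Littlewood–Paley blocks. Taking $\varepsilon=2^{-j}$ yields
$$\|P_ju\|_{L^{3/2}_tL^2}\le C_12^{-j(1+\beta)}. \tag{4.6}$$

Let $m\to\infty$. The weak limit $\hat v$ solves the linear problem, and $\hat v_t$ satisfies (4.5) and (4.6). The solution is unique in $H^1(0,T;H^1)$, as one sees by testing the equation for a difference with its time derivative.

Elliptic regularity for $L\hat v=\rho(\hat v_t-f)$, together with (4.2), gives
$$\|\hat v\|_{L^\infty_tH^2}+\|\hat v\|_{L^2_tW^{2,5}}+\|\hat v_t\|_{L^2_tH^1}\le C_0+C_1\sqrt T .$$
Fix $K_1=C_0+1$, where $C_0$ is the largest such constant so far. For small $T$, $\hat v$ satisfies the first bound defining $\mathcal K$, and hence (4.1).

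### Step 4. The bound on $\nabla\operatorname{div}\hat V$

Let $Q$ be the horizontal projection onto gradient fields. Integrating the equation in $z$ and applying $Q$ gives
$$\nu\nabla\operatorname{div}\hat V=QY,\qquad Y=\int_0^z(\rho\hat v_t-F)\,dz'-\mu\hat v_z .$$
By (4.6) and Bernstein's inequality, $\|P_j\hat v_t\|_{L^{3/2}_tL^2_zL^\infty_x}\le C_12^{-j\beta}$. Combine this with (4.1), (4.2), the bound on $\rho$ in $L^\infty_tC^\beta$, and $\sum_j\min(1,2^jr)2^{-j\beta}\lesssim r^\beta$. We obtain the following bounds in $L^{3/2}(0,T)$:

- the supremum of $|Y|$ is at most $C_1$;
- the horizontal modulus of continuity of $Y$ is at most $C_1r^\beta$;
- the vertical modulus of continuity of $Y$ is at most $C_1r^{1/10}$.

The first two imply $\|P_jY\|_{L^{3/2}_tL^\infty}\le C_12^{-j\beta}$. On each dyadic block, $Q$ is bounded in $L^\infty(\mathbb T^2)$, uniformly in $j$. Hence
$$\|\operatorname{osc}(P_jQY;r)\|_{L^{3/2}_t}\le C_1\min\big\{2^{-j\beta},\ 2^{j(1-\beta)}r+r^{1/10}\big\}.$$
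Sum over $j$, splitting at $2^j=1/r$ and using $\beta<1/10$. This gives $[\![\nabla\operatorname{div}\hat V]\!]\le C_1$. Choose $K_2\ge\max(C_0,C_1)$, and then choose $T$. The map $v\mapsto\hat v$ sends $\mathcal K$ into itself.

### Step 5. The fixed point

Suppose $v_k\to v$ in $\mathcal K$. By interpolation the convergence holds in $C_tH^{7/4}$. The heights $\eta_k$ are precompact in $C_tC^1$, by Step 1 and (2.10). Every limit solves (2.6) with velocity $v$, so $\eta_k\to\eta$.

By (2.9), $F_k\to F$ in $L^1$. Compactness of $\mathcal K$ and uniqueness for the linear problem then give $\hat v_k\to\hat v$. Schauder's theorem provides a fixed point, which solves (2.6) and (2.8). With Section 3, this proves Theorem 1. ∎

## 5. Non-existence

For $h>1$, differentiating the average gives
$$\partial_h\langle\phi\rangle_h=(\alpha-1)\Big(\Big\langle\frac\phi{h-z}\Big\rangle_h-\langle\phi\rangle_h\Big\langle\frac1{h-z}\Big\rangle_h\Big).$$
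The covariance in parentheses is negative when $\phi$ is strictly decreasing. So (1.4) implies
$$\partial_h\langle v_0\rangle_h\big|_{h=h_*}=c_*e_1,\qquad c_*>0. \tag{5.1}$$

**Proof of Theorem 2.** For small $\varepsilon>0$, put
$$
\begin{aligned}
\text{(a)}\quad&N(r)=\varepsilon|\log r|^{2/5},&\varpi(r)&=r\sqrt{\log(e+1/r)},\qquad q=6;\\
\text{(b)}\quad&N(r)=\varepsilon r^{-3/(2q)},&\varpi(r)&=r^{1-2/q}.
\end{aligned}
$$
Functions in $\mathcal X(\mathbb T^2)$ have modulus of continuity $O(\varpi)$. In both cases $\varpi(s)\le(1+s/r)\varpi(r)$. As $r\to0$,
$$N\to\infty,\qquad Nr\to0,\qquad N^{-3/2}\varpi(r)/r\to0. \tag{5.2}$$

Let $\eta_0=h_*-\chi(x)x_1N(|x|)$, where $\chi$ is a cutoff equal to $1$ near the origin and supported in $|x|<1/4$. Then $\|\eta_0-h_*\|_{\mathcal X}=O(\varepsilon)$. In case (a), this holds because $|\nabla^2\eta_0|\lesssim\varepsilon|x|^{-1}|\log|x||^{-3/5}$.

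Suppose a solution exists. After shrinking $T$, its height takes values in a compact subset of $(1,\infty)$, lies in $L^\infty_t\mathcal X$, and solves (2.6). Put $\ell=1+\|v\|_{\mathcal Y}\in L^2(0,T)$. By (2.5), $U$ and $U_h$ are continuous, and
$$|\nabla U|+|S_h|\lesssim\ell,\qquad|S(t,x,h)-S(t,x',h)|\lesssim\ell\,\varpi(|x-x'|). \tag{5.3}$$

*Characteristics.* The field $U(t,x,\eta(t,x))$ is continuous, with spatial modulus $O(\ell\varpi)$. By Peano's theorem, trajectories pass through every point. Along each of them,
$$\tfrac d{dt}\eta(t,X(t))=-S(t,X(t),\eta(t,X(t))).$$
To see this, mollify (2.6) in $x$ at scale $s$. The commutator is uniformly $O(\ell\varpi(s)s^{-2/q}\|\nabla\eta\|_q)$, and this tends to zero in $L^1_t$ because $q>4$.

Fix a trajectory $X_0$ starting at the origin. Let $r$ be small, $N=N(r)$ and $\tau=1/(c_*N)$. For another trajectory $X$, lifted to $\mathbb R^2$, set
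$$\xi=X-X_0,\qquad\zeta=\eta(t,X)-\eta(t,X_0),\qquad\Lambda=\frac{|\xi|}r+\frac{|\zeta|}{Nr}.$$
By (5.3),
$$\dot\xi=\zeta\int_0^1U_h\big(t,X_0,\eta(t,X_0)+s\zeta\big)\,ds+O(\ell|\xi|),\qquad|\dot\zeta|\lesssim\ell\big(|\zeta|+\varpi(|\xi|)\big).$$
Hence
$$|\dot\Lambda|\lesssim N\Lambda+\ell\Big(1+\frac{\varpi(r)}{Nr}\Big)(1+\Lambda).$$
Since $\int_0^{2\tau}\ell\lesssim N^{-1/2}$, the coefficient of $1+\Lambda$ has integral $o(1)$ over $[0,2\tau]$, by (5.2).

Suppose $\Lambda(t_0)\le2$ for some $t_0\in[0,2\tau]$. Then $\Lambda$ is bounded on $[0,2\tau]$, so $\zeta\to0$, and the average of $U_h$ above tends to $c_*e_1$. Uniformly over such trajectories and over $t\in[0,2\tau]$, we get
$$\zeta(t)=\zeta(t_0)+o(Nr),\qquad\xi(t)=\xi(t_0)+c_*(t-t_0)\zeta(t_0)e_1+o(r). \tag{5.4}$$

*Case (a).* The modulus $\varpi$ satisfies Osgood's condition. Thus trajectories are unique and depend continuously on their starting point $a$. For $|a|=r$ we have $\xi(0)=a$ and $\zeta(0)=-Na_1$. By (5.4),
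$$\xi(2\tau)=(-a_1,a_2)+o(r).$$
The loop $a\mapsto\xi(t)$ has winding number $1$ about the origin at $t=0$, and $-1$ at $t=2\tau$. By uniqueness it never meets the origin. This is a contradiction.

*Case (b).* A trajectory starting at $re_1$ has $\xi(\tau)=o(r)$ and $\zeta(\tau)=-Nr+o(Nr)$. By continuity of $\eta(\tau,\cdot)$, the segment from $X_0(\tau)$ to $X(\tau)$ contains a point where $\zeta=-Nr/2$. Follow a trajectory backwards from that point. By (5.4),
$$\xi(0)=\tfrac r2e_1+o(r),\qquad\zeta(0)=-\tfrac12Nr+o(Nr).$$
But at such a point the formula for $\eta_0$ gives $\zeta(0)=-2^{3/(2q)}\cdot\frac12Nr+o(Nr)$. This is again a contradiction. ∎

## 6. Blow-up

**Proof of Theorem 3.** By uniqueness, the solution is invariant under translations in $x_2$ and under $(x_2,v_2)\mapsto(-x_2,-v_2)$. So it is planar. We write $x=x_1$ and treat $v$ as a scalar, so that $Lv=\nu v_{xx}+\mu v_{zz}$. Put
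$$p=\eta_x,\qquad\omega=v_z,\qquad\Theta=|p|+\overline{|v_x|},\qquad D_t=\partial_t+v\partial_x+w\partial_z .$$
We also use $[\phi]=\sup_x\|\phi\|_{L^2_z}$, which satisfies $[\phi]^2\lesssim\|\phi\|\|\phi\|_{H^1}$.

By (5.1), we can fix $\delta>0$ such that $I=[h_*-2\delta,h_*+2\delta]\subset(1,\infty)$, and $U_h\ge c_*/2$ whenever $h\in I$ and $|v-v_0|\le\delta$. Let $0<t_1<\min(T^*,1)$, and assume that on $[0,t_1]$
$$\eta\in I,\qquad|v-v_0|\le\delta,\qquad\int_0^{t_1}\|v\|_{H^2}\,dt\le1. \tag{6.1}$$
In Steps 1–4, constants are independent of $t_1$, $N$ and $\eta_0$.

There is no vacuum on $[0,t_1]$, so Theorem 1 can be restarted at any time. By uniqueness, the solution is a finite concatenation of solutions from Section 4, and their characteristic equations are available. From (2.6) and the identity $\rho(v_x+w_z)=-D_t\rho$, we get
$$|w|+|v_x+w_z|\lesssim\Theta. \tag{6.2}$$

### Step 1. A Riccati equation

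Along characteristics, the variational equation gives
$$\dot p=-U_hp^2-(U_x+S_h)p-S_x .$$
Let $\sigma(h,z)=R(h-z)/n(h)$, which is smooth on $I\times[0,1]$. Insert the momentum equation into $S_x=\overline{\sigma v_{xx}}$ and integrate by parts in $z$. At $h=\eta$,
$$\nu S_x=\overline{\sigma\rho(v_t+vv_x+gp)}-\overline{(\sigma\rho w)_zv}+\mu\,\sigma_zv\big|_{z=0}^{z=1}-\mu\,\overline{\sigma_{zz}v}.$$
For almost every $t$, both sides are continuous in $x$, because $v_t\in H^1\subset C_xL^2_z$.

Define the corrected slope
$$P=p+\nu^{-1}\,\overline{\sigma(\eta,z)\rho v}=p+O(1).$$
When $P$ is differentiated along a characteristic, the terms containing $v_t$ cancel. Since $|U_x|+|S|+|S_h|\lesssim\overline{|v_x|}\lesssim\|v\|_{H^2}$, we obtain from (6.2)
$$\dot P=-U_hP^2+O\big(\ell(1+|P|)\big),\qquad\ell=1+\|v\|_{H^2},\qquad\int_0^{t_1}\ell\le2. \tag{6.3}$$

Since $P(0)\le C$ and $U_h>0$, Gronwall's inequality gives $P\le C$. If $-P(t)$ exceeds a large constant, then $-P\ge1$ on $[t,t_1]$. There $s=-1/P$ satisfies $\dot s\le-c_*/2+C\ell s$, so
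$$0<s(t_1)\le Cs(t)-\tfrac12c_*(t_1-t).$$
Therefore
$$-\frac C{t_1-t}\le p\le C,\qquad\text{and, taking }t=0,\qquad t_1\le\frac CN. \tag{6.4}$$
As $\int p\,dx=0$, it follows that
$$\|p\|_1\lesssim1,\qquad\|p\|^2\lesssim(t_1-t)^{-1}. \tag{6.5}$$

### Step 2. The vertical derivative

Testing the momentum equation with $v$ gives $\int_0^{t_1}\|Dv\|^2\,dt\lesssim1$, because the pressure is bounded.

Next, test $\rho(D_tv+gp)=Lv$ with $-\rho^{-1}(\rho\omega)_z=-\omega_z-\vartheta\omega$, where $\vartheta=\rho_z/\rho$. We have $\omega=0$ at $z=0,1$, and $\partial_zD_tv=D_t\omega+(v_x+w_z)\omega$. Hence
$$\tfrac12\tfrac d{dt}\|\sqrt\rho\,\omega\|^2+\mathfrak a(\omega,\omega)=-\int\rho(v_x+w_z)\omega^2+\mathfrak a(v,\vartheta\omega).$$
Here $|\vartheta|+|\vartheta_z|\lesssim1$ and $|\vartheta_x|\lesssim|p|$. Also $\|\omega\|_{H^1}\lesssim\|D\omega\|$. The right side is thus at most a constant times
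$$\|\Theta\|_1[\omega]^2+\|Dv\|\|D\omega\|+\|p\|_1[v_x][\omega].$$
By (6.5), this is at most a constant times
$$(1+\|Dv\|)(1+\|\omega\|)\|D\omega\|+\|v\|_{H^2}.$$
Gronwall's inequality and (6.1) bound $\omega$ in $L^\infty_tL^2\cap L^2_tH^1$. Therefore
$$m:=1+[\omega]^2\quad\text{satisfies}\quad\|m\|_{L^2(0,t_1)}\lesssim1. \tag{6.6}$$

### Step 3. A weighted $H^1$ estimate

By (6.2), $\|F\|^2\lesssim m(\|Dv\|^2+\|p\|^2)$. Testing (2.8) with $v_t$ and using elliptic regularity gives
$$\tfrac d{dt}\mathfrak a(v,v)+c\|v\|_{H^2}^2\lesssim m\big(\mathfrak a(v,v)+1+\|p\|^2\big). \tag{6.7}$$
Multiply by the decreasing weight $(t_1-t)^{3/4}$. By (6.5) and (6.6), the source term has integral
$$\lesssim\int_0^{t_1}m\,(t_1-t)^{-1/4}\,dt\lesssim t_1^{1/4}.$$
Gronwall's inequality gives
$$\sup_t\,(t_1-t)^{3/4}\|Dv\|^2+\int_0^{t_1}(t_1-t)^{3/4}\|v\|_{H^2}^2\,dt\lesssim t_1^{1/4}.$$
By Cauchy–Schwarz, and since $\dot\eta=-S$ along characteristics,
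$$\int_0^{t_1}\|v\|_{H^2}\,dt\lesssim t_1^{1/4},\qquad|\eta-h_*|\le\delta+Ct_1^{1/4},\qquad\|1+\Theta\|_1\lesssim(t_1-t)^{-3/8}. \tag{6.8}$$

### Step 4. The velocity stays close to $v_0$

Let $y=\pm(v-v_0)$. Then $y(0)=0$, the Neumann condition holds, and $|\rho D_ty-Ly|\lesssim1+\Theta$. For $k\ge0$, put
$$y_k=(y-k)_+,\qquad A_k(t)=|\{y(t)>k\}|,\qquad\Psi(k)=\int_0^{t_1}A_k^5\,dt.$$
Since $\Theta$ does not depend on $z$,
$$\int(1+\Theta)y_k\le\|1+\Theta\|_1\sup_x\overline{y_k}\lesssim(t_1-t)^{-3/8}A_k^{1/2}\|y_k\|_{H^1}.$$
Testing with $y_k$ and using Hölder's inequality in time gives
$$\mathcal E_k:=\sup_t\|y_k\|^2+\int_0^{t_1}\|y_k\|_{H^1}^2\,dt\lesssim\int_0^{t_1}(t_1-t)^{-3/4}A_k\,dt\lesssim t_1^{1/20}\Psi(k)^{1/5}.$$
In two dimensions, $\|y_k\|_{12/5}^{12}\lesssim\|y_k\|^{10}\|y_k\|_{H^1}^2$. So, for $k'>k$,
$$(k'-k)^{12}\Psi(k')\lesssim\mathcal E_k^6\lesssim t_1^{3/10}\Psi(k)^{6/5}.$$

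Stampacchia's lemma [S] states that if a nonincreasing $\Psi\ge0$ satisfies $(k'-k)^a\Psi(k')\le K\Psi(k)^b$ with $a>0$ and $b>1$, then $\Psi(k)=0$ once $k^a\ge C_{a,b}K\Psi(0)^{b-1}$. Since $\Psi(0)\le t_1$, we conclude that
$$|v-v_0|\lesssim t_1^{1/24}. \tag{6.9}$$

There is therefore $t_*\in(0,1)$, independent of $N$, such that (6.8) and (6.9) strictly improve (6.1) whenever $t_1\le t_*$. By continuity, (6.1) holds for all $t_1<\min(T^*,t_*)$. Choose $N_0$ with $C/N_0<t_*$. Then (6.4) forces $T^*\le C/N$. Letting $t_1\uparrow T^*$ gives every assertion of Theorem 3 except the lower bound on the blow-up rate.

### Step 5. The slope blows up

Suppose that $p$ is bounded on $[0,T^*)$. In deriving a contradiction, we let constants depend on the solution. By (6.6) and (6.7), $v\in L^\infty_tH^1\cap L^2_tH^2$ up to $T^*$. Hence $Dv\in L^4_{t,x,z}$ and $\overline{|Dv|}\in L^6_{t,x}$. Also $\eta_t\in L^\infty_tL^2$, so $\rho$ is Hölder continuous up to $T^*$.

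After even reflection in $z$, the function $v$ solves the uniformly parabolic equation
$$v_t-\rho^{-1}Lv=f$$
on a two-dimensional torus, with smooth initial value. We use the following standard facts for such equations with Hölder coefficients [LSU, Chapters II and IV]:

- If $f\in L^r$ with $2\le r<4$, then $Dv\in L^{4r/(4-r)}$.
- If $f\in L^r$ with $4<r<\infty$, then $Dv$ is parabolically Hölder continuous with exponent $1-4/r$.
- If $f$ is Hölder continuous, then $D^2v$ is bounded away from $t=0$.

By (2.10), we obtain in turn
$$f\in L^{12/5},\quad Dv\in L^6,\quad f\in L^3,\quad Dv\in L^{12},\quad f\in L^6,\quad Dv\in L^\infty,\quad f\in L^\infty .$$
So $Dv$ is parabolically Hölder continuous with every exponent below $1$, and the characteristic flow is uniformly bi-Lipschitz.

The exact form of (6.3) is $\dot P=c_0+c_1P+c_2P^2$. By Step 1, the coefficients are built from $\eta$, $v$ and $v_x$ by smooth operations and vertical integration. They are therefore bounded in $C^{1/2}_x$. By Gronwall's inequality, $P$ is bounded in $C^{1/2}_x$. It is also Lipschitz along characteristics.

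Thus $p$ is bounded in $C^{1/2}_x$, and $p$ and $f$ are Hölder continuous in all variables. It follows that $\|\eta\|_{C^{1,\beta}}+\|v\|_{H^2}$ stays bounded as $t\uparrow T^*$. Since $\eta\in I\subset(1,\infty)$, Section 4 gives a uniform existence time from every $t$ near $T^*$. This contradicts maximality, so $p$ is unbounded.

Finally, (6.3) shows that $s=(1+|P|)^{-1}$ satisfies $\dot s\ge-C-C\ell s$. Hence, for $t<t'<T^*$,
$$s(t')\ge C^{-1}s(t)-C(T^*-t).$$
Because $P$ is unbounded, this forces $1+\|P(t)\|_\infty\ge c/(T^*-t)$. Together with $P=p+O(1)$ and $p\le C$, this gives the lower bound in Theorem 3. ∎

## References

[2D] *Global strong well-posedness for large data of the 2D compressible primitive equations*, arXiv:2612.08433.

[BD] D. Bresch, B. Desjardins, *Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model*, Comm. Math. Phys. 238 (2003).

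[CCK] Y. Cho, H. J. Choe, H. Kim, *Unique solvability of the initial boundary value problems for compressible viscous fluids*, J. Math. Pures Appl. 83 (2004).

[CL] J.-Y. Chemin, N. Lerner, *Flot de champs de vecteurs non lipschitziens et équations de Navier–Stokes*, J. Differential Equations 121 (1995).

[CT] C. Cao, E. S. Titi, *Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics*, Ann. of Math. 166 (2007).

[HIRZ] M. Hieber, Y. Iida, A. Roy, T. Zöchling, *The Lagrangian approach to the compressible primitive equations*, arXiv:2502.03630.

[HM] M. Hieber, P. B. Mucha, *Existence of weak solutions to the three dimensional compressible primitive equations*, arXiv:2612.10598.

[La] P. D. Lax, *Development of singularities of solutions of nonlinear hyperbolic partial differential equations*, J. Math. Phys. 5 (1964).

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

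[LT] X. Liu, E. S. Titi, *Local well-posedness of strong solutions to the three-dimensional compressible primitive equations*, Arch. Ration. Mech. Anal. 241 (2021); arXiv:1806.09868.

[LTX] X. Liu, E. S. Titi, Z. Xin, *Asymptotic stability of the equilibrium for the free boundary problem of a compressible atmospheric primitive model with physical vacuum*, arXiv:2406.19259.

[Mu] P. Mu, *Low Mach number limit of strong solutions to the compressible primitive equations with gravity*, arXiv:2310.00628.

[S] G. Stampacchia, *Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus*, Ann. Inst. Fourier 15 (1965).

[Z] T. Zöchling, *Local smooth solutions of the free-boundary compressible primitive equations with physical vacuum*, arXiv:2609.18387.
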